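\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{Tr}
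\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Globally coupled Anosov diffeomorphisms]{Globally coupled Anosov diffeomorphisms:\\ Global attraction and sharp regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider infinitely many Anosov diffeomorphisms with a weak mean field coupling. We prove that one invariant state attracts \emph{every} absolutely continuous state, exponentially fast for H\"older densities. We assume that the maps are $C^r$ with $r>2$, and that the coupling depends on the state in a Lipschitz way, from the Wasserstein distance (or a stronger anisotropic distance) to $C^s$ with $s>1$. These three requirements are \emph{sharp}: relaxing any one of them allows infinitely many physical measures at arbitrarily weak coupling. For Wasserstein--Lipschitz couplings we also show that the evolution on the whole space of probability measures is topologically conjugate to the uncoupled one.
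\end{abstract}
\maketitle

\section{Introduction}
In a globally coupled system each unit feels the others only through their distribution. When there are infinitely many units, this distribution evolves by a nonlinear map on probability measures, the self-consistent transfer operator. A basic question is whether a weak interaction between chaotic units can create several macroscopic equilibria.

The rigorous theory of coupled chaotic maps began with the lattice models of Bunimovich and Sinai \cite{BS}, and its mean field branch with Keller \cite{K}, who treated expanding maps. Later work covers linear response \cite{ST}, abstract frameworks \cite{G}, intermittent maps \cite{BK}, and strong or repulsive couplings \cite{CGT,CGT2}. See \cite{Ta} for a survey. S\'elley \cite{Se} found that for discontinuous interval maps a non-Lipschitz response can produce several invariant densities at every positive coupling strength.

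Anosov units were first treated by Bahsoun, Liverani and S\'elley \cite{BLS}. They assume that the maps are $C^r$ with $r\ge4$, and that the coupling is Lipschitz into $C^r$ for a norm on states whose test functions have $r-1$ derivatives in the stable direction. At weak coupling they prove that the physical measure is unique \cite[Theorem 2.3]{BLS}. They also prove that it is Lipschitz in the coupling strength and attracts, exponentially fast, a bounded set of states in an anisotropic space of second order \cite[Theorem 2.9]{BLS}. Bahsoun and Liverani \cite{BL} then developed a bifurcation theory for smooth couplings of rank one. It gives linear response and local stability criteria, and shows that uniqueness can fail at strong coupling.

Here we determine how much regularity uniqueness at weak coupling requires, and we make the convergence global. Theorem \ref{thm:main} shows that all absolutely continuous states converge to one invariant state, at an explicit rate. It needs $C^r$ maps with $r>2$, Lipschitz dependence into $C^s$ with $s>1$, and only one derivative of the test functions. Its hypotheses are implied by those of \cite{BLS}.

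Theorem \ref{thm:sharp} shows that uniqueness can fail when $r=2$, when $s=1$, and when the test functions are less than Lipschitz. The last failure occurs for every smooth Anosov map of $\TT^2$ and every non-Lipschitz modulus of continuity. It comes from the singularity of SRB measures in the stable direction. For expanding and intermittent maps, in contrast, Lipschitz dependence on the state in $L^1$ is enough \cite{G,BK}. Finally, Theorem \ref{thm:conj} describes the evolution of arbitrary states, and classifies all invariant states, through a conjugacy with the uncoupled system.

Our main tool is an integration by parts formula for compositions of Anosov maps. It uses Ruelle's splitting of a perturbation into stable and unstable parts \cite{R97}, and is a finite time, nonstationary form of the divergence formula of Ni and Tong \cite{NT}. We compare two self-consistent orbits by combining loss of memory with a convolution inequality, as Bahsoun and Korepanov \cite{BK} did for intermittent maps.

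Section \ref{sec:system} describes the system and states the results, and Section \ref{sec:proofs} proves them. Appendix \ref{app:norm} compares our assumptions with those of \cite{BLS}. Appendix \ref{app:seq} collects two known facts on sequences of maps close to an Anosov diffeomorphism.

\section{The system and the statement of the main results}\label{sec:system}

\subsection{The individual map}
Let $M\subset\RR^{d'}$ be a smooth compact connected manifold without boundary, of dimension $d\ge2$. It carries the induced metric, the Levi-Civita connection $\nabla$ and the normalised volume $m$. Norms of maps into $M$ are computed in $\RR^{d'}$; on tori we use flat coordinates instead. Non-integer exponents refer to H\"older spaces. Let $T$ be a transitive Anosov diffeomorphism of $M$, with invariant bundles $E^s,E^u$ of dimensions $d_s,d_u$.

\subsection{The infinite coupled system}
Let $\cM_1$ be the set of Borel probability measures on $M$, called states, and let $W_1$ be the Wasserstein distance. A coupling is a family of diffeomorphisms $\Phi^\eps_\mu$ of $M$, indexed by $\mu\in\cM_1$ and $|\eps|\le\eps_*$. Set
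\[
T^\eps_\mu=T\circ\Phi^\eps_\mu,\qquad \cL_\eps(\mu)=(T^\eps_\mu)_*\mu .
\]
The standard case is a pair interaction on $\TT^d$, given by a kernel $K$:
\begin{equation}\label{eq:pair}
\Phi^\eps_\mu(x)=x+\eps\int K(x,y)\,d\mu(y).
\end{equation}
We use the terminology of \cite[Definition 2.1]{BLS}.

\begin{definition}\label{def:phys}
A state is \emph{invariant} if it is fixed by $\cL_\eps$. An invariant state is a \emph{physical measure} if it is the weak limit of $\cL_\eps^n(\mu)$ for some absolutely continuous state $\mu$.
\end{definition}

\subsection{An anisotropic norm}
Fix $L\ge1$. A $C^1$ field $E$ of $d_s$-planes is \emph{admissible} if its nonzero vectors make an angle at least $1/L$ with $E^u$, and
\begin{equation}\label{eq:adm}
|\tr(\pi\nabla V)(x)|\le L\|\pi\|\,|V(x)|
\end{equation}
for every $C^1$ section $V$ of $E$, every $x\in M$, and every projection $\pi$ of $T_xM$ with kernel $E(x)$. Here $\nabla V$ is the linear map $w\mapsto\nabla_wV$.

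If $P$ is the orthogonal projection onto $E$, differentiating $V=PV$ gives
\begin{equation}\label{eq:tensor}
\pi\nabla_wV=\pi(\nabla_wP)V .
\end{equation}
Thus the left side of \eqref{eq:adm} depends on $V$ only through $V(x)$. Moreover, a fixed smooth approximation $S_*$ of $E^s$ is admissible once $L$ is large. Any such $L$ is allowed in what follows.

A \emph{test function} is a function $\vf\in C^1(M)$ such that $\|\vf\|_\infty\le1$ and $\|d\vf|_E\|_\infty\le1$ for some admissible $E$. For a signed measure $\mu$ let
\[
\|\mu\|_*=\sup\{|\mu(\vf)|:\ \vf\text{ is a test function}\}.
\]
Every $\vf$ with $\|\vf\|_{C^1}\le1$ is a test function, so
\[
C^{-1}W_1(\mu,\nu)\le\|\mu-\nu\|_*\le\|\mu-\nu\|_{TV}\qquad(\mu,\nu\in\cM_1).
\]
The norm is weakly lower semicontinuous, so $\cM_1$ is complete for it. Let $\cP\subset\cM_1$ be the $\|\cdot\|_*$-closure of the set of absolutely continuous states.

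\subsection{Assumptions on the coupling}
Given $r,s\ge1$, we assume that for all $\mu,\nu\in\cP$ and $|\eps|,|\eps'|\le\eps_*$,
\begin{gather}
\Phi^0_\mu=\id,\qquad \|\Phi^\eps_\mu\|_{C^r}\le C_*,\tag{H1}\label{H1}\\
\|\Phi^\eps_\mu-\Phi^{\eps'}_\nu\|_{C^s}\le C_*\big(|\eps-\eps'|+|\eps|\,\|\mu-\nu\|_*\big).\tag{H2}\label{H2}
\end{gather}
It is enough to have \eqref{H2} with $W_1(\mu,\nu)$ in place of $\|\mu-\nu\|_*$. Assumptions (A1) and (A2) of \cite{BLS} imply \eqref{H1} and \eqref{H2} with $s=r$; see Appendix \ref{app:norm}.

\subsection{Statement of the main results}
For a probability density $h\in L^1(m)$ put
\[
\kappa_h(\delta)=\inf\big\{\|h-g\|_{L^1}+\delta\|g\|_{C^1}:\ g\in C^1(M)\big\}.
\]
We always have $\kappa_h(\delta)\to0$ as $\delta\to0$. If $h$ is H\"older or of bounded variation, mollification gives $\kappa_h(\delta)=O(\delta^c)$ for some $c>0$.

\begin{theorem}\label{thm:main}
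Let $r>2$ and $s>1$. Suppose that $T$ is $C^r$ and that \eqref{H1} and \eqref{H2} hold. There are $\eps_0,C>0$ and $\sigma\in(0,1)$ such that for each $|\eps|\le\eps_0$ there is an invariant state $h_\eps$ with the following properties.
\begin{itemize}
\item[(i)] For every probability density $h\in L^1(m)$ and every $n\ge0$,
\[
\|\cL_\eps^n(hm)-h_\eps\|_*\le C\kappa_h(\sigma^n).
\]
In particular, $h_\eps$ is the unique physical measure.
\item[(ii)] $h_\eps$ is the only $\mu\in\cP$ which is the SRB measure of $T^\eps_\mu$.
\item[(iii)] $\|h_\eps-h_{\eps'}\|_*\le C|\eps-\eps'|$ for $|\eps|,|\eps'|\le\eps_0$.
\end{itemize}
\end{theorem}

The regularity assumptions cannot be lowered.

\begin{theorem}\label{thm:sharp}
Let $M=\TT^2$.
\begin{itemize}
\item[(a)] Let $T$ be any $C^\infty$ Anosov diffeomorphism, and let $\omega$ be any concave modulus of continuity with $\omega(\delta)/\delta\to\infty$ as $\delta\to0$. There is a kernel $K(x,y)=\vf(y)X(x)$, with $X\in C^\infty$ and $\vf$ of modulus $O(\omega)$, for which there are infinitely many physical measures for every $\eps$ in a dense subset of a neighbourhood of $0$. If the SRB measure of $T$ is singular, this can be achieved for all small $\eps\ne0$.
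\item[(b)] Let $K(x,y)=(0,\cos2\pi y_1)$. There is a $C^2$ Anosov diffeomorphism $T$ for which there are infinitely many physical measures for all small $\eps\ne0$.
\item[(c)] There are a linear Anosov map $T$ and a coupling, satisfying \eqref{H1} for every $r$ and \eqref{H2} with $s=1$, with infinitely many physical measures for all small $\eps\ne0$.
\end{itemize}
\end{theorem}

The notion of physical measure in \cite{BL} is stronger than Definition \ref{def:phys}, since it asks for an open set of initial densities. We do not claim this stability for the kernels above. Remark \ref{rem:stable} obtains it, at each of the three thresholds, for couplings that are nonlinear in the state.

Our last result concerns all initial states.

\begin{theorem}\label{thm:conj}
Suppose that $T$ is $C^1$ and that for all $\mu,\nu\in\cM_1$,
\[
\|\Phi^\eps_\mu-\id\|_{C^1}\le C_*|\eps|,\qquad
\|\Phi^\eps_\mu-\Phi^\eps_\nu\|_{C^0}\le C_*|\eps|\,W_1(\mu,\nu).
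\]
For small $|\eps|$ there is a homeomorphism $\cH$ of $\cM_1$, with the weak topology, such that $\cL_\eps\circ\cH=\cH\circ T_*$. It maps the $T$-invariant measures onto the invariant states. If $\mu=\cH(\nu)$ is invariant, then $(T^\eps_\mu,\mu)$ is isomorphic to $(T,\nu)$.
\end{theorem}

Periodic points of $T$ are dense, so in this situation the periodic states of $\cL_\eps$ are dense in $\cM_1$. Hence Theorem \ref{thm:main}(i) cannot extend to any nonempty weakly open set of states.

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 2.3]{BLS}. The estimates in \cite[Theorem 2.9]{BLS} are in a different norm, which uses the additional smoothness assumed there. We do not reprove them in that norm.
\end{remark}

The proof of Theorem \ref{thm:main} regards an orbit of $\cL_\eps$ as the image of its initial state under a sequence of Anosov maps. We show that the image at time $n$ forgets the initial density. We also show that changing the $k$-th map has an effect which is linear in the $C^{1+\alpha}$ size of the change and exponentially small in $n-k$. For Theorem \ref{thm:sharp} we construct SRB measures with non-Lipschitz response, and then solve a moment problem to show that the resulting invariant states are physical.

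\subsection{Examples}
\begin{example}\label{ex:pair}
In \eqref{eq:pair}, suppose that for some $s\le r$,
\[
\sup_y\|K(\cdot,y)\|_{C^r}<\infty,\qquad \|K(\cdot,y)-K(\cdot,y')\|_{C^s}\le C\,d(y,y').
\]
Integrating the second bound against a coupling of $\mu$ and $\nu$ gives \eqref{H2} with $W_1$. So Theorems \ref{thm:main} and \ref{thm:conj} apply if $T$ is $C^r$, $r>2$ and $s>1$. Together with Theorem \ref{thm:sharp}(a), this gives a dichotomy for each smooth Anosov map of $\TT^2$. Uniqueness at weak coupling holds for all kernels such that $y\mapsto K(\cdot,y)$ has modulus $O(\omega)$ in every $C^k$ if and only if $\omega(\delta)=O(\delta)$.
\end{example}

A kernel that is jointly $C^r$ satisfies the above conditions with $s=r-1$. This covers diffusive couplings, where $K$ is a $C^r$ function of $x-y$. For such kernels we also obtain linear response.

\begin{corollary}\label{cor:pair}
Let $T$ and $K:\TT^d\times\TT^d\to\RR^d$ be $C^r$ with $r>2$. Then Theorem \ref{thm:main} applies, and there is an interval around $0$ on which $\eps\mapsto h_\eps(\vf)$ is differentiable for every $\vf\in C^1$.
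\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Integration by parts for sequential Anosov maps}\label{sec:ibp}
Fix $\alpha\in(0,1)$ and suppose that $T$ is $C^{2+\alpha}$. \emph{When $d=2$ we also allow $\alpha=0$ in Sections \ref{sec:ibp} and \ref{sec:decay}.} The constants $C>0$ and $\theta\in(0,1)$ may change from line to line. They never depend on the sequence of maps or on its length.

Take a continuous norm $|\cdot|'$ adapted to $T$, and define the cones
\[
\cC^s=\{|v^u|'\le a|v^s|'\},\qquad \cC^u=\{|v^u|'\ge2a|v^s|'\}.
\]
Here $a\ge1$ is so large that all admissible planes lie in $\cC^s$. Let $\cU_0$ be a small $C^2$ ball around $T$. There is $\lambda<1$ such that, for $f\in\cU_0$, the map $Df$ preserves $\cC^u$ and there expands $|v^u|'$ by at least $\lambda^{-1}$. Likewise $Df^{-1}$ preserves $\cC^s$ and there expands $|v^s|'$ by at least $\lambda^{-1}$. Let $\cU$ be a $C^{2+\alpha}$ ball around $T$ whose radius is much smaller than that of $\cU_0$. We will shrink it finitely many times.

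For $f_1,f_2,\ldots\in\cU_0$ write
\[
F_{j,l}=f_l\circ\dots\circ f_{j+1},\qquad x_j=F_{0,j}(x),\qquad m_j=(F_{0,j})_*m .
\]
The cone conditions have the usual consequence: the images under $DF_{j,l}$ of two $d_u$-planes in $\cC^u$ at one point are $C\lambda^{l-j}$-close. The same holds for the preimages of two $d_s$-planes in $\cC^s$.

Fix a smooth field $U_0$ of $d_u$-planes in $\cC^u$, and let $P$ be the orthogonal projection onto it. Given $n$ and an admissible $E$, set
\[
U_j=(F_{0,j})_*U_0,\qquad S_j=(F_{j,n}^{-1})_*E\qquad(0\le j\le n).
\]
Let $\pi_j$ be the projection onto $U_j$ along $S_j$. These projections are $C^1$ and uniformly bounded, and $\pi_{j+1}Df_{j+1}=Df_{j+1}\pi_j$. Given $0\le k\le n$ and a $C^1$ vector field $X$, define
\[
V_j^-=(F_{j,k}^{-1})_*(\pi_kX)\quad(j\le k),\qquad V_j^+=(F_{k,j})_*(X-\pi_kX)\quad(j\ge k).
\]
These are $C^1$ sections of $U_j$ and $S_j$ respectively, and
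\begin{equation}\label{eq:V}
\|V_j^\pm\|_\infty\le C\lambda^{|j-k|}\|X\|_\infty .
\end{equation}
Finally, define the uniformly bounded one-forms
\begin{align*}
\beta_j(v)&=\tr\big(w\mapsto\pi_j(Df_{j+1})^{-1}(\nabla_wDf_{j+1})v\big),\\
\beta_*(v)&=\tr\big(w\mapsto(1-\pi_0)(\nabla_wP)v\big).
\end{align*}
The derivatives of the $\pi_j$ are not uniformly bounded, but they do not appear in the next estimate.

\begin{lemma}\label{lem:ibp}
We have $\divv V_0^-=G\circ F_{0,k}$, where
\begin{equation}\label{eq:G}
\begin{split}
G(x_k)={}&\tr(\pi_k\nabla X)(x_k)-\sum_{j=0}^{k-1}\beta_j(V_j^-)(x_j)+\sum_{j=k}^{n-1}\beta_j(V_j^+)(x_j)\\
&+\beta_*(V_0^-)(x_0)-\tr(\pi_n\nabla V_n^+)(x_n).
\end{split}
\end{equation}
In particular $m_k(G)=0$ and $\|G\|_\infty\le C\|X\|_{C^1}$. For $g,\vf\in C^1$ and $0\le i\le k$,
\begin{equation}\label{eq:ibp}
\begin{split}
\int g(x_i)\,[d(\vf\circ F_{k,n})X](x_k)\,dm={}&\int g(x_i)\,[d\vf\, V_n^+](x_n)\,dm\\
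&-\int\vf(x_n)\big(g(x_i)G(x_k)+[dg\,V_i^-](x_i)\big)\,dm .
\end{split}
\end{equation}
If $\vf$ is a test function for $E$, this is at most $C\|g\|_{C^1}\|X\|_{C^1}$ in absolute value.
\end{lemma}

\begin{proof}
For $f=f_{j+1}$ and a $C^1$ vector field $V$, the chain rule gives
\[
\nabla_{Df\,w}(f_*V)=Df\,\nabla_wV+(\nabla_wDf)V.
\]
Apply $(Df)^{-1}\pi_{j+1}=\pi_j(Df)^{-1}$ and take the trace in $w$:
\[
\tr\big(\pi_{j+1}\nabla(f_*V)\big)\circ f=\tr(\pi_j\nabla V)+\beta_j(V).
\]
Summing along the orbit, we obtain
\begin{align*}
\tr(\pi_0\nabla V_0^-)(x_0)&=\tr(\pi_k\nabla V_k^-)(x_k)-\sum_{j=0}^{k-1}\beta_j(V_j^-)(x_j),\\
\tr(\pi_k\nabla V_k^+)(x_k)&=\tr(\pi_n\nabla V_n^+)(x_n)-\sum_{j=k}^{n-1}\beta_j(V_j^+)(x_j).
\end{align*}
Now $V_k^-=X-V_k^+$. Also $\tr((1-\pi_0)\nabla V_0^-)=\beta_*(V_0^-)$, as in \eqref{eq:tensor}. This proves \eqref{eq:G}. The bound on $G$ follows from \eqref{eq:V}, using \eqref{eq:adm} for the last term. The divergence theorem gives $m_k(G)=0$. To get \eqref{eq:ibp}, write
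\[
[d(\vf\circ F_{k,n})X](x_k)=[d\vf\,V_n^+](x_n)+[d(\vf\circ F_{0,n})V_0^-](x_0)
\]
and integrate the second term by parts with respect to $m$. The last assertion holds because $V_n^+$ is tangent to $E$.
\end{proof}

\subsection{Decay of correlations}\label{sec:decay}
We start from the known loss of memory, recalled in Lemma \ref{lem:memory}. For $f_j\in\cU$, $\vf\in C^1$, and $g\in C^2$ with $m(g)=0$,
\begin{equation}\label{eq:memory}
|m(g\cdot\vf\circ F_{0,n})|\le C\theta^n\|g\|_{C^2}\|\vf\|_{C^1}.
\end{equation}
We extend it to the measures $m_k$ and to test functions by smoothing.

Let $\Pi$ be the nearest point projection from a tubular neighbourhood onto $M$. For $|z|\le\delta_0$, with $\delta_0<1$ small, $\Psi_z(x)=\Pi(x+z)$ is a diffeomorphism of $M$, and $\Psi_z\circ f\in\cU_0$ for all $f\in\cU$. Let $\eta_\delta$ be a standard mollifier on $\RR^{d'}$ supported in $\{|z|\le\delta\}$. For $\delta\le\delta_0$ put
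\[
Q_\delta\psi(x)=\int\psi(\Psi_z(x))\,\eta_\delta(z)\,dz=\int_Ma_\delta(x,y)\psi(y)\,dm(y).
\]
The kernel $a_\delta$ is obtained by integrating over the fibres of $\Pi$. We have $Q_\delta1=1$ and, for $0<\gamma\le1$,
\begin{gather*}
\|a_\delta(x,\cdot)\|_{C^2}\le C\delta^{-d'-2},\qquad \|Q_\delta\psi\|_{C^1}\le C\delta^{-1}\|\psi\|_\infty,\\
\|\psi-Q_\delta\psi\|_\infty\le C\delta^\gamma\|\psi\|_{C^\gamma}.
\end{gather*}

\begin{lemma}\label{lem:smooth}
Let $f_j\in\cU$ and $0\le i<k\le n$. Let $\vf$ be a test function and $\psi=\vf\circ F_{k,n}$. Then
\[
\Big|\int g(x_i)\,(Q_\delta\psi-\psi)(x_k)\,dm\Big|\le C\delta\|g\|_{C^1}.
\]
\end{lemma}

\begin{proof}
Let $Y_t=(\partial_t\Psi_{tz})\circ\Psi_{tz}^{-1}$, so that $\|Y_t\|_{C^1}\le C|z|$. Then
\[
\psi(\Psi_zx_k)-\psi(x_k)=\int_0^1[d\psi\,Y_t](\Psi_{tz}x_k)\,dt .
\]
Apply Lemma \ref{lem:ibp} to the sequence in which $f_k$ is replaced by $\Psi_{tz}\circ f_k$. This replacement changes neither $x_i$ nor $\psi$. Then integrate over $t$ and $z$.
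\end{proof}

\begin{proposition}\label{prop:decay}
For each $\gamma\in(0,1]$ there are $C$ and $\theta<1$ such that, for $f_j\in\cU$ and $0\le k\le n$,
\[
|\Cov_{m_k}(g,\vf\circ F_{k,n})|\le C\theta^{n-k}\|g\|_{C^\gamma}
\]
whenever $\vf$ is a test function or $\|\vf\|_{C^\gamma}\le1$.
\end{proposition}

\begin{proof}
We may assume that $n>k$. First let $\vf$ be a test function, $\|g\|_{C^1}\le1$ and $m_k(g)=0$. By Lemma \ref{lem:smooth}, replacing $\vf$ by $Q_\delta\vf$ changes $\int g(x_k)\vf(x_n)\,dm$ by at most $C\delta$.

The function $Q_\delta\vf$ is $C\delta^{-1}$ times a test function. So replacing $\psi=(Q_\delta\vf)\circ F_{k+1,n}$ by $Q_{\delta^2}\psi$ causes another error of at most $C\delta$. What remains is
\[
\int g(x_k)\,Q_{\delta^2}\psi(x_{k+1})\,dm=m(\tilde g\psi),\qquad
\tilde g(y)=\int g(x_k)\,a_{\delta^2}(x_{k+1},y)\,dm(x).
\]
Here $m(\tilde g)=0$ and $\|\tilde g\|_{C^2}\le C\delta^{-2d'-4}$. By \eqref{eq:memory}, the covariance is at most $C\delta+C\theta^{n-k}\delta^{-2d'-5}$ in absolute value. Take $\delta=\delta_0\theta^{(n-k)/(2d'+6)}$.

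For H\"older $g$ or $\vf$, replace the function by its image under $Q_\delta$. Each replacement causes an error $C\delta^\gamma$ and costs a factor $C\delta^{-1}$. Take $\delta$ to be $\delta_0$ times a small power of $\theta^{n-k}$.
\end{proof}

For a probability density $h$ we have $((F_{0,n})_*(hm)-m_n)(\vf)=\Cov_m(h,\vf\circ F_{0,n})$. Writing $h=(h-g)+g$ gives
\begin{equation}\label{eq:forget}
\|(F_{0,n})_*(hm)-m_n\|_*\le C\kappa_h(\theta^n).
\end{equation}
For $f\in\cU$ the density of $f_*m$ is bounded in $C^1$. Hence $f^n_*m$ is a Cauchy sequence, and its limit $\rho_f\in\cP$ satisfies
\begin{equation}\label{eq:srb}
\|f^n_*m-\rho_f\|_*\le C\theta^n .
\end{equation}
In the same way, $f^n_*m(\vf)\to\rho_f(\vf)$ exponentially fast for H\"older $\vf$. The map $f$ is a transitive Anosov diffeomorphism, so $\rho_f$ is its SRB measure \cite[Chapter 4]{Bo}. Since \eqref{eq:srb} is uniform, $f\mapsto\rho_f$ is weakly continuous on $\cU$.

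\subsection{Dependence on the sequence of maps}
In this subsection $\alpha>0$.

\begin{proposition}\label{prop:resp}
For $f_j\in\cU$, $0\le k\le n$ and every test function $\vf$,
\begin{equation}\label{eq:key}
\big|m_k\big(d(\vf\circ F_{k,n})X\big)\big|\le C\theta^{n-k}\|X\|_{C^{1+\alpha}}.
\end{equation}
After shrinking $\cU$, any two sequences $(f_j)$ and $(f_j')$ in $\cU$ satisfy
\begin{equation}\label{eq:lip}
\|m_n-m_n'\|_*\le C\sum_{k=1}^n\theta^{n-k}\|f_k-f_k'\|_{C^{1+\alpha}}.
\end{equation}
In particular, $\|\rho_f-\rho_{f'}\|_*\le C\|f-f'\|_{C^{1+\alpha}}$ for $f,f'\in\cU$.
\end{proposition}

\begin{proof}
Let $\|X\|_{C^{1+\alpha}}=1$. By \eqref{eq:ibp} with $g=1$, and since $m_k(G)=0$, the left side of \eqref{eq:key} is at most
\[
C\lambda^{n-k}+|\Cov_{m_k}(G,\vf\circ F_{k,n})|.
\]
We approximate $G$ by a function with controlled H\"older norm.

Let $0\le\ell\le N\le n-k$. Place the field $U_0$ at time $\max(0,k-N)$ and push it forward. Place $S_*$ at time $k+N$ and pull it back. Let $\tilde\pi_j$ be the projections defined by these two fields. The contraction of planes in the cones and the uniform $C^2$ bounds on the maps give, for $|j-k|\le\ell$,
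\[
\|\pi_j-\tilde\pi_j\|_\infty\le C\lambda^{N-\ell},\qquad\|\tilde\pi_j\|_{C^1}\le C\Lambda^N,
\]
where $\Lambda>1$ is a constant.

Define $\tilde G$ by \eqref{eq:G}, with two changes. Omit the last term and all terms evaluated at times $j$ with $|j-k|>\ell$. In the other terms replace $\pi_j$ by $\tilde\pi_j$ throughout, including in $V_j^\pm$, $\beta_j$ and $\beta_*$.

By \eqref{eq:V} and \eqref{eq:adm}, the omitted terms of $G$ add up to at most $C\lambda^\ell$. Each retained term is built from $\pi_j$, $\pi_k$, the $C^\alpha$ tensors $X$, $\nabla X$, $\nabla P$, $\nabla Df_{j+1}$, and at most $\ell+1$ of the maps $f_i^{\pm1}$ and their first derivatives. After enlarging $\Lambda$ we therefore have
\[
\|G-\tilde G\|_\infty\le C\lambda^\ell+C\Lambda^\ell\lambda^{N-\ell},\qquad\|\tilde G\|_{C^\alpha}\le C\Lambda^N .
\]
Proposition \ref{prop:decay} yields
\[
|\Cov_{m_k}(G,\vf\circ F_{k,n})|\le C\big(\lambda^\ell+\Lambda^\ell\lambda^{N-\ell}+\Lambda^N\theta^{n-k}\big).
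\]
Choose $c\in(0,1)$ with $\Lambda^c\theta<1$ and $\Lambda^c\lambda^{1-c}<1$. Taking $N=\lfloor c(n-k)\rfloor$ and $\ell=\lfloor cN\rfloor$ proves \eqref{eq:key}.

For \eqref{eq:lip}, put $f_k^t=\Pi((1-t)f_k+tf_k')$ for $t\in[0,1]$. If $f_k$ and $f_k'$ lie in a small enough ball, these maps lie in the ball on which \eqref{eq:key} holds. The vector fields $Z_k^t=(\partial_tf_k^t)\circ(f_k^t)^{-1}$ satisfy $\|Z^t_k\|_{C^{1+\alpha}}\le C\|f_k-f_k'\|_{C^{1+\alpha}}$. Moreover,
\[
\frac d{dt}m_n^t(\vf)=\sum_{k=1}^nm_k^t\big(d(\vf\circ F_{k,n}^t)Z_k^t\big).
\]
Apply \eqref{eq:key} and integrate in $t$. For the last assertion, take constant sequences and let $n\to\infty$.
\end{proof}

We will also need Ruelle's formula \cite{R97} for $C^1$ observables. For $f\in\cU$, $Z\in C^{1+\alpha}$ and $\vf\in C^1$ put
\begin{equation}\label{eq:R}
\cR_f(Z)\vf=\sum_{n\ge0}\rho_f\big(d(\vf\circ f^n)Z\big)=\sum_{n\ge0}\rho_f\big(d\vf\,f^n_*Z\big).
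\end{equation}
Letting $k\to\infty$ in \eqref{eq:key} shows that the $n$-th term is bounded by $C\theta^n\|Z\|_{C^{1+\alpha}}\|\vf\|_{C^1}$.

\begin{lemma}\label{lem:deriv}
Let $f,f^{(i)}\in\cU$ and $0\ne t_i\to0$. Suppose that $(f^{(i)}-f)/t_i$ is bounded in $C^{1+\alpha}$ and converges uniformly to $Z\circ f$. Then, for every $\vf\in C^1$,
\[
t_i^{-1}\big(\rho_{f^{(i)}}(\vf)-\rho_f(\vf)\big)\longrightarrow\cR_f(Z)\vf .
\]
\end{lemma}

\begin{proof}
Write $f'=f^{(i)}$ and $\nu_n=f^n_*\rho_{f'}$. Apply \eqref{eq:lip} to sequences made of a long block of $f'$ followed by a block of $f$, and let the length of the first block tend to infinity. This gives
\[
\|\nu_n-\nu_{n+1}\|_*\le C\theta^n\|f-f'\|_{C^{1+\alpha}},\qquad\|\nu_n-\rho_f\|_*\le C\theta^n .
\]
Since $\rho_{f'}$ is $f'$-invariant, telescoping gives
\[
\frac{\rho_{f'}(\vf)-\rho_f(\vf)}{t_i}=\sum_{n\ge0}\rho_{f'}\Big(\frac{\vf\circ f^n\circ f'-\vf\circ f^n\circ f}{t_i}\Big),
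\]
and the $n$-th term is $O(\theta^n)$ uniformly in $i$. Each integrand converges uniformly to $[d(\vf\circ f^n)Z]\circ f$, and $\rho_{f'}\to\rho_f$ weakly. Dominated convergence and the invariance of $\rho_f$ finish the proof.
\end{proof}

\subsection{Global attraction and uniqueness of the physical measure}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\alpha\in(0,1)$ with $2+\alpha<r$ and $1+\alpha\le s$. For $\mu\in\cP$ the maps $T^\eps_\mu$ are bounded in $C^r$ and are $O(|\eps|)$-close to $T$ in $C^0$. By interpolation they lie in $\cU$ when $|\eps|$ is small. Since $DT$ is $C^{1+\alpha}$, the mean value formula and \eqref{H2} give
\begin{equation}\label{eq:Tlip}
\|T^\eps_\mu-T^{\eps'}_\nu\|_{C^{1+\alpha}}\le C\big(|\eps-\eps'|+|\eps|\,\|\mu-\nu\|_*\big).
\end{equation}

Let $\mu_n=\cL_\eps^n(hm)$ and $\mu_n'=\cL_\eps^n(h'm)$, where $h$ and $h'$ are probability densities. All these states are absolutely continuous. Put
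\[
f_k=T^\eps_{\mu_{k-1}},\qquad f_k'=T^\eps_{\mu'_{k-1}},\qquad a_n=\|\mu_n-\mu_n'\|_*.
\]
Compare $\mu_n$ with $m_n$, and $\mu_n'$ with $m_n'$, by \eqref{eq:forget}. Compare $m_n$ with $m_n'$ by \eqref{eq:lip} and \eqref{eq:Tlip}. We get
\[
a_n\le C_0\big(\kappa_h(\theta^n)+\kappa_{h'}(\theta^n)\big)+C_1|\eps|\sum_{k=0}^{n-1}\theta^{n-1-k}a_k,
\]
where $C_0$ and $C_1$ do not depend on $h$ or $h'$.

Fix $\sigma\in(\theta,1)$ and require $2C_1\eps_0\le\sigma-\theta$. Let $b_n=\kappa_h(\sigma^n)+\kappa_{h'}(\sigma^n)$. The definition of $\kappa_h$ gives $b_k\le\sigma^{k-n}b_n$ for $k\le n$. If $a_k\le2C_0b_k$ for all $k<n$, then
\[
a_n\le C_0b_n\Big(1+\frac{2C_1|\eps|}{\sigma-\theta}\Big)\le2C_0b_n .
\]
By induction, $a_n\le2C_0b_n$ for every $n$.

First take $h=1$ and $h'm=\cL_\eps(m)$. Both densities are bounded in $C^1$, so $\cL_\eps^n(m)$ converges at rate $C\sigma^n$ to some $h_\eps\in\cP$. Next take $h$ arbitrary and $h'=1$. Since $\kappa_h(\delta)\ge\delta\ge\kappa_1(\delta)$ for $\delta\le1$, we obtain the estimate in (i).

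Let $f=T^\eps_{h_\eps}$. By \eqref{eq:lip} and \eqref{eq:Tlip},
\[
\|\cL_\eps^n(m)-f^n_*m\|_*\le C\sum_{k\le n}\theta^{n-k}\sigma^k\longrightarrow0.
\]
Thus $h_\eps=\rho_f$, and in particular $h_\eps$ is invariant. This completes (i).

Finally, suppose that $\mu,\nu\in\cP$ are the SRB measures of $T^\eps_\mu$ and $T^{\eps'}_\nu$. Proposition \ref{prop:resp} and \eqref{eq:Tlip} give
\[
\|\mu-\nu\|_*\le C|\eps-\eps'|+C|\eps|\,\|\mu-\nu\|_*.
\]
If $C\eps_0\le1/2$, this proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pair}]
Take $\alpha$ as in the last proof. For $\xi\in(C^1)'$ put $K\xi(x)=\xi(K(x,\cdot))$. Then $\|K\xi\|_{C^{1+\alpha}}\le C\|\xi\|_{(C^1)'}$. Fix $\eps$, and let $\Phi=\Phi^\eps_{h_\eps}$ and $f=T\circ\Phi$. The operator
\[
\mathcal D\xi=\cR_f\big([(DT\circ\Phi)\,K\xi]\circ f^{-1}\big)
\]
is bounded on $(C^1)'$, uniformly in $\eps$.

By Theorem \ref{thm:main}(iii), the quotients $\xi_t=(h_{\eps+t}-h_\eps)/t$ are bounded in $(C^1)'$. Let $\xi$ be their weak-$*$ limit along some sequence $t\to0$. Along this sequence,
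\[
t^{-1}\big(\Phi^{\eps+t}_{h_{\eps+t}}-\Phi\big)=K(h_{\eps+t}+\eps\xi_t)
\]
is bounded in $C^{1+\alpha}$. It converges pointwise, hence uniformly, to $K(h_\eps+\eps\xi)$. Lemma \ref{lem:deriv} gives $\xi=\mathcal D(h_\eps+\eps\xi)$. For small $|\eps|$ this equation has only one solution. Hence $\xi_t$ converges weak-$*$ to $(1-\eps\mathcal D)^{-1}\mathcal Dh_\eps$.
\end{proof}

\subsection{A criterion for the existence of many physical measures}
In Sections 3.5--3.7, $M=\TT^2$. Every Anosov diffeomorphism of $\TT^2$ is topologically conjugate to a linear one, so it is transitive and has a fixed point.

Let $T$ be $C^2$. Let $t\mapsto\Phi_t$ be a family of diffeomorphisms, continuous in $C^2$, with $\Phi_0=\id$. For small $|t|$ let $\rho_t$ be the SRB measure of $T_t=T\circ\Phi_t$. Section \ref{sec:decay} applies with $\alpha=0$; in particular $t\mapsto\rho_t$ is weakly continuous. Given $\vf\in C^{1/2}$, consider the coupling
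\begin{equation}\label{eq:rankone}
\Phi^\eps_\mu=\Phi_{\eps\mu(\vf)} .
\end{equation}
If $t=\eps\rho_t(\vf)$, then $\rho_t$ is an invariant state.

We call $\vf$ \emph{controllable} if there is a H\"older function $g$ such that
\begin{equation}\label{eq:control}
\sum_{l\in\ZZ}\big|\Cov_{\rho_0}(g,\vf\circ T^l)-\delta_{l0}\big|<1 .
\end{equation}
By Proposition \ref{prop:decay} this is an open condition on $\vf\in C^{1/2}$. We say that $\vf$ \emph{oscillates at $t_0$} if the quotient
\[
R_{t_0,t}(\vf)=\frac{\rho_t(\vf)-\rho_{t_0}(\vf)}{t-t_0}
\]
has upper limit $+\infty$ and lower limit $-\infty$ as $t\downarrow t_0$. Adding a constant to $\vf$ affects neither property.

\begin{lemma}\label{lem:phys}
Let $\vf$ be controllable. There is $t_*>0$ with the following properties.
\begin{itemize}
\item[(i)] If $|t|<t_*$ and $t=\eps\rho_t(\vf)$, then $\rho_t$ is a physical measure for \eqref{eq:rankone}.
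\item[(ii)] If $|t_0|<t_*$, $\eps\ne0$, $t_0=\eps\rho_{t_0}(\vf)$ and $\vf$ oscillates at $t_0$, then $\cL_\eps$ has infinitely many physical measures.
\end{itemize}
\end{lemma}

\begin{proof}
The numbers $c_t(l)=\Cov_{\rho_t}(g,\vf\circ T_t^l)$ are continuous in $t$. By Proposition \ref{prop:decay} they are bounded by $C\theta^{|l|}$. So we can choose $t_*$ such that $\sum_l|c_t(l)-\delta_{l0}|<1$ for $|t|<t_*$.

(i) Let $f=T_t$ and $\mu=f^N_*m$. For $i,j\ge0$ put
\[
B_{ij}=\Cov_\mu(g\circ f^j,\vf\circ f^i),\qquad b_i=\rho_t(\vf)-\mu(\vf\circ f^i).
\]
Section \ref{sec:decay} gives $|B_{ij}|\le C\theta^{|i-j|}$ and $\|b\|_{\ell^1}\le C\theta^N$. For fixed $l$, the entries with $i-j=l$ tend to $c_t(l)$ uniformly as $N\to\infty$, because $f^n_*m\to\rho_t$. Hence
\[
\|B-I\|_{\ell^1\to\ell^1}\le\sum_l\sup_{i-j=l}|B_{ij}-\delta_{ij}|\longrightarrow\sum_l|c_t(l)-\delta_{l0}|<1 .
\]
For large $N$ the equation $Ba=b$ therefore has a solution with $\|a\|_{\ell^1}=O(\theta^N)$. Then
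\[
\mu_0=\Big(1+\sum_{j\ge0}a_j\big(g\circ f^j-\mu(g\circ f^j)\big)\Big)\mu
\]
is an absolutely continuous probability measure if $N$ is large. By construction, $\mu_0(\vf\circ f^i)=\rho_t(\vf)$ for all $i\ge0$. By induction $\cL_\eps^n(\mu_0)=f^n_*\mu_0$, and this tends to $\rho_t$ by \eqref{eq:forget} and \eqref{eq:srb}.

(ii) By continuity, $R_{t_0,t}(\vf)=1/\eps$ for infinitely many $t\in(t_0,t_*)$. Each such $t$ satisfies $\rho_t(\vf)=t/\eps$. The corresponding measures are distinct, and they are physical by (i).
\end{proof}

\subsection{Kernels that are not Lipschitz}
\begin{lemma}\label{lem:control}
Every $C^\infty$ Anosov diffeomorphism of $\TT^2$ has a smooth controllable function.
\end{lemma}

\begin{proof}
Let $p$ be a fixed point and let $p'\ne p$ be homoclinic to $p$. The local product structure gives a bi-H\"older homeomorphism $\Theta$ from a neighbourhood $O$ of $p'$ onto a neighbourhood of $p$, with
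\[
\Theta(p')=p,\qquad d(T^lx,T^l\Theta x)\le C\lambda^{|l|}\quad(x\in O,\ l\in\ZZ).
\]
The measure $\rho_0$ is the Gibbs state of $-\log J^u$, where $J^u$ is the unstable Jacobian. By \cite[\S\S7.15--7.18]{R78}, $\Theta_*(\rho_0|_O)=\Delta\,\rho_0|_{\Theta O}$, where
\[
\Delta(\Theta x)=\prod_{l\in\ZZ}\frac{J^u(T^l\Theta x)}{J^u(T^lx)}.
\]
The logarithms of the factors are exponentially small in $|l|$, and their H\"older constants grow at most exponentially. So $\Delta$ is H\"older.

Choose a smooth $\vf$ which equals $1$ at $p'$ and vanishes at $p$ and at $T^lp'$ for all $l\ne0$. Choose a smooth $\chi\ge0$, supported near $p'$, with $\rho_0(\chi)=1$. Put $g=\chi-\Delta\cdot\chi\circ\Theta^{-1}$, the second term being extended by zero. Then $\rho_0(g)=0$ and
\[
\Cov_{\rho_0}(g,\vf\circ T^l)=\int\chi\,\big(\vf\circ T^l-\vf\circ T^l\circ\Theta\big)\,d\rho_0 .
\]
This is bounded by $C\lambda^{|l|}$ independently of $\chi$. It tends to $\delta_{l0}$ as the support of $\chi$ shrinks to $p'$. Dominated convergence gives \eqref{eq:control}.
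\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Replace $\omega(\delta)$ by $\min(\omega(\delta),\sqrt\delta)$. Let $c^\omega$ be the closure of $C^1$ in the norm
\[
\|\vf\|_\omega=\|\vf\|_\infty+\sup_{x\ne y}\frac{|\vf(x)-\vf(y)|}{\omega(d(x,y))}.
\]
This Banach space embeds continuously in $C^{1/2}$.

\emph{Step 1: singular SRB measures.} Let $p$ be a fixed point of $T$. Choose a smooth $X$ with $X(p)=0$ and $DX(p)=I$, and let $\Phi_t=\id+tX$. Then \eqref{eq:rankone} is the pair interaction with kernel $\vf(y)X(x)$. For all small $t\ne0$,
\[
|\det DT_t(p)|=(1+t)^2|\det DT(p)|\ne1.
\]
By the Liv\v sic--Sinai theorem \cite[Theorem 4.14]{Bo}, such a map has no absolutely continuous invariant probability measure. The absolutely continuous part of $\rho_t$ is invariant, so $\rho_t$ is singular.

\emph{Step 2: the response is unbounded on $c^\omega$.} Fix a small $t_0$ such that $\rho=\rho_{t_0}$ is singular. Put $f=T_{t_0}$ and $Z=(\partial_tT_t|_{t=t_0})\circ f^{-1}$. The field $Z$ has a nondegenerate zero at $p$. So it cannot be everywhere tangent to the continuous unstable line field of $f$, and its stable component $Z^s$ is not identically zero. The continuous stable vector field
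\[
V=\sum_{n\ge0}f^n_*Z^s
\]
satisfies $V-f_*V=Z^s$, so it is not identically zero either.

In dimension two the unstable foliation is $C^1$ \cite[Theorem 6.3]{HP}. Take a $C^1$ foliation box $O$ on which $V\ne0$. Let $y:O\to(0,1)$ be the coordinate that is constant on unstable plaques. Then $dy\,V$ is nonzero and has constant sign on $O$.

The conditional measures of $\rho$ on plaques are absolutely continuous. By Fubini's theorem, an absolutely continuous part of $\nu=y_*(\rho|_O)$ would give an absolutely continuous part of $\rho$. So $\nu$ is singular. Hence there are continuous $w_j:[0,1]\to[0,1]$ with $\int_0^1w_j\to0$ and $\int(1-w_j)\,d\nu\to0$. Take a smooth nonzero $\chi\ge0$ with compact support in $O$, and put
\[
\vf_j(x)=\chi(x)\int_0^{y(x)}w_j .
\]
These functions are bounded in $C^1$ and tend to $0$ uniformly. Since $\omega(\delta)/\delta\to\infty$, it follows that $\|\vf_j\|_\omega\to0$.

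On the other hand, $\rho(d\vf_j\,Y)\to\rho(\chi\,dy\,Y)$ for every continuous vector field $Y$. The terms of the series \eqref{eq:R} for $\vf_j$ are $O(\theta^n)$ uniformly in $j$. Since $dy$ vanishes on unstable vectors and $\rho$ has full support,
\begin{equation}\label{eq:unbdd}
\cR_f(Z)\vf_j\longrightarrow\sum_{n\ge0}\rho(\chi\,dy\,f^n_*Z)=\rho(\chi\,dy\,V)\ne0 .
\end{equation}

\emph{Step 3: a generic function oscillates at $t_0$.} For a large integer $j$ and either sign, consider the closed set
\[
\{\vf\in c^\omega:\ \pm R_{t_0,t}(\vf)\le j\ \text{ for all }t\in(t_0,t_0+1/j)\}.
\]
Suppose that it contains a ball. We may take the centre in $C^1$, where $R_{t_0,t}$ stays bounded by Proposition \ref{prop:resp}. Then the functionals $R_{t_0,t}$ are uniformly bounded on $c^\omega$ for $t$ in this interval. By Lemma \ref{lem:deriv}, $|\cR_f(Z)\vf|\le C\|\vf\|_\omega$ for all $\vf\in C^1$. This contradicts \eqref{eq:unbdd}. So these sets are nowhere dense, and the functions that oscillate at $t_0$ form a residual subset of $c^\omega$.

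\emph{Step 4: conclusion.} By Lemma \ref{lem:control}, the controllable functions form a nonempty open subset of $c^\omega$. By Baire's theorem, one of them, $\vf$, oscillates at every small rational $t_0$ for which $\rho_{t_0}$ is singular.

If $\rho_0$ is singular, add a constant so that $\rho_0(\vf)=0$. Then Lemma \ref{lem:phys}(ii) applies with $t_0=0$ and any small $\eps\ne0$. Otherwise, add a constant so that $\rho_0(\vf)=1$. Then the lemma applies with $\eps=t_0/\rho_{t_0}(\vf)$ for every small rational $t_0\ne0$. The function $t\mapsto t/\rho_t(\vf)$ is continuous and has the sign of $t$, so these values of $\eps$ are dense in a neighbourhood of $0$.
\end{proof}

\subsection{The endpoints $r=2$ and $s=1$}
Let $A=\left(\begin{smallmatrix}5&3\\3&2\end{smallmatrix}\right)$, with expanding eigenvalue $\Lambda$ and eigenvector $(\tau,1)$. Let $e_1,e_2$ be the standard basis, $k_n=A^ne_1$ and $\vf(x)=\cos2\pi x_1$. Then $\vf\circ A^n(x)=\cos(2\pi k_n\cdot x)$. So $\vf$ is controllable for $A$, with $g=2\vf$. The functional
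\[
\cJ(u)=\sum_{n\ge1}\int u(x)\cos(2\pi k_n\cdot x)\,dx
\]
is bounded on $C^{1/2}$, because $|k_n|$ grows exponentially. Let $\Xi_t$ be a smooth family of diffeomorphisms with $\Xi_0=\id$ and $\partial_t\Xi_t|_{t=0}=Y$. Lemma \ref{lem:deriv} and an integration by parts give
\begin{equation}\label{eq:J}
\frac d{dt}\rho_{A\circ\Xi_t}(\vf)\Big|_{t=0}=-\cJ(\divv Y).
\end{equation}

We use the classical complex Riesz product of Salem and Zygmund. For $\ell\ge1$ and $N\ge0$ let
\[
q_N(x)=\operatorname{Im}\prod_{n=N+1}^{N+\ell}\big(1+i\ell^{-1/2}\cos(2\pi k_n\cdot x)\big)=q_0(A^Nx).
\]
Then $|q_N|\le(1+1/\ell)^{\ell/2}\le2$. For $n\ge1$, the second coordinates of the $k_n$ are positive and grow by a factor at least $5$ at each step. So the finite sums $\sum_{n\ge1}\iota_nk_n$ with $\iota_n\in\{0,\pm1\}$ have distinct second coordinates. Expanding the product, we find
\begin{equation}\label{eq:Jq}
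\cJ(q_N)=\sqrt\ell/2 .
\end{equation}
We also see that there is a trigonometric polynomial $\zeta_N$, with the same frequencies as $q_N$, such that $\partial_2^2\zeta_N=q_N$.

Fix $\ell$ and let $N\to\infty$. The frequencies of $q_N$ are the images under $A^N$ of finitely many fixed nonzero integer vectors. They have length of order $\Lambda^N$, and the ratio of their coordinates tends to $\tau$. Hence $\partial_1\partial_2\zeta_N=\tau q_N+o(1)$ and $\partial_1^2\zeta_N=\tau^2q_N+o(1)$ uniformly. Therefore
\begin{equation}\label{eq:zeta}
\|\zeta_N\|_{C^j}=O(\Lambda^{(j-2)N})\quad(0\le j\le3),\qquad\limsup_{N\to\infty}\|\zeta_N\|_{C^2}\le C_2,
\end{equation}
where $C_2$ does not depend on $\ell$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $\Phi_t(x)=x+te_2$, so that \eqref{eq:rankone} is the stated pair interaction. Let $\mathcal W=\{w\in C^2(\TT^2):\|w\|_{C^2}<1/2\}$. For $w\in\mathcal W$ put
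\[
H_w(x)=(x_1,x_2+w(x)),\qquad T^{(w)}=H_w\circ A\circ H_w^{-1}.
\]
The map $T^{(w)}\circ\Phi_t$ is conjugate by $H_w$ to $A\circ H_w^{-1}\circ\Phi_t\circ H_w$. The latter is $O(|t|)$-close to $A$ in $C^1$, uniformly in $w$. So these maps are Anosov for $t$ in an interval that does not depend on $w$.

Let $R_w(t)$ be the integral of $\vf$ for the SRB measure of $T^{(w)}\circ\Phi_t$. It is continuous in $w$, by Section \ref{sec:decay} applied around this map with $\alpha=0$. Since $\vf\circ H_w=\vf$, we have $R_w(0)=0$, and $\vf$ is controllable for $T^{(w)}$. For smooth $w$, formula \eqref{eq:J} with $Y=e_2/(1+\partial_2w)$ gives
\[
R_w'(0)=\cJ\Big(\frac{\partial_2^2w}{(1+\partial_2w)^2}\Big).
\]

For a large integer $j$ and either sign, consider the relatively closed set
\[
\mathcal W_j^\pm=\{w\in\mathcal W:\ \pm R_w(t)\le jt\ \text{ for all }t\in(0,1/j)\}.
\]
Suppose that it contains a ball, whose centre $w$ we may take smooth. Put
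\[
w_N=w\pm\eta(1+\partial_2w)^2\zeta_N .
\]
By \eqref{eq:zeta} we can fix $\eta>0$, independent of $\ell$, such that $w_N$ lies in this ball for all large $N$. The Leibniz rule and \eqref{eq:zeta} also give
\[
\frac{\partial_2^2w_N}{(1+\partial_2w_N)^2}=\frac{\partial_2^2w}{(1+\partial_2w)^2}\pm\eta q_N+\mathcal E_N,
\]
with $\|\mathcal E_N\|_\infty=O(\Lambda^{-N})$ and $\|\mathcal E_N\|_{C^1}=O(1)$. Thus $\mathcal E_N\to0$ in $C^{1/2}$. By \eqref{eq:Jq},
\[
\pm R_{w_N}'(0)\longrightarrow\pm R_w'(0)+\eta\sqrt\ell/2 .
\]
For large $\ell$ the limit exceeds $j$, which contradicts $w_N\in\mathcal W_j^\pm$.

By Baire's theorem, some $w\in\mathcal W$ lies in none of these sets. For $T=T^{(w)}$ the function $\vf$ oscillates at $0$, and Lemma \ref{lem:phys}(ii) applies with $t_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Let $T=A$. By \eqref{eq:Jq} and \eqref{eq:zeta}, there are vector fields $X_j$ of the form $\pm(\partial_2\zeta_N)e_2$ such that
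\[
\|X_j\|_{C^1}\le C,\qquad-(-1)^j\cJ(\divv X_j)\ge2j .
\]
By \eqref{eq:J} we can choose small $t_j>0$ with
\[
t_{j+1}\le t_j/4,\qquad t_j\|X_j\|_{C^j}\le1/j,\qquad(-1)^j\rho_{A\circ(\id+t_jX_j)}(\vf)\ge jt_j .
\]
Let $\chi:\RR\to[0,1]$ be smooth, supported in $(1/2,2)$, and equal to $1$ near $1$. Put
\[
\Phi_t=\id+\sum_j\chi(t/t_j)\,t_jX_j .
\]
For each $t$ at most one term is nonzero. So $t\mapsto\Phi_t$ is Lipschitz in $C^1$ and continuous in every $C^r$. The coupling \eqref{eq:rankone} therefore satisfies \eqref{H1} for every $r$, and \eqref{H2} with $s=1$. By construction $\rho_0(\vf)=0$ and $\vf$ oscillates at $0$. Lemma \ref{lem:phys}(ii) finishes the proof.
\end{proof}

\begin{remark}\label{rem:stable}
In (b), in (c), and in the singular case of (a), a change of coupling gives infinitely many states with open basins. Choose $t_j\downarrow0$ such that $u_j=\rho_{t_j}(\vf)>0$, $u_{j+1}\le u_j/4$ and $\eps_j=t_j/u_j\to0$. With $\chi$ as above, set
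\[
\Phi^\eps_\mu=\Phi_{\Gamma(\eps,\mu(\vf))},\qquad\Gamma(\eps,u)=\sum_jt_j\,\chi(u/u_j)\min(1,|\eps|/\eps_j).
\]
The function $\Gamma$ is Lipschitz in $\eps$ and $C|\eps|$-Lipschitz in $u$. So this coupling satisfies the same bounds as \eqref{eq:rankone}. If $\eps_j\le|\eps|$, then $\Gamma(\eps,u)=t_j$ for $u$ near $u_j$. Take $N$ large. Every absolutely continuous state close in total variation to $(T_{t_j}^N)_*m$ then evolves under the fixed map $T_{t_j}$, and converges to $\rho_{t_j}$. For each $\eps\ne0$ this holds for all large $j$.
\end{remark}

\subsection{Conjugacy with the uncoupled system}
\begin{proof}[Proof of Theorem \ref{thm:conj}]
The distance $W_1$ metrises the weak topology, and $\cL_\eps$ is continuous. The equation $\cL_\eps(\mu)=\mu'$ is equivalent to $\mu=((T^\eps_\mu)^{-1})_*\mu'$. For small $|\eps|$ the right side is a $W_1$-contraction in $\mu$. So $\cL_\eps$ is a homeomorphism of the compact space $\cM_1$.

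Let $H_j^{\mathbf f}$ be the homeomorphisms of Lemma \ref{lem:shadow}. Given $\nu\in\cM_1$, consider the map of $\cM_1^\ZZ$ given by
\[
(\mu_j)_j\longmapsto\big((H_j^{\mathbf f})_*T^j_*\nu\big)_j,\qquad\text{where }f_{j+1}=T^\eps_{\mu_j}.
\]
By \eqref{eq:Hlip} it is a contraction for the metric $\sup_jW_1(\mu_j,\mu_j')$ when $|\eps|$ is small. Its fixed point is an orbit of $\cL_\eps$, because $H^{\mathbf f}_{j+1}\circ T=f_{j+1}\circ H^{\mathbf f}_j$. Let $\cH(\nu)$ be the entry $\mu_0$ of this fixed point. Shifting the sequence and using uniqueness gives $\cH\circ T_*=\cL_\eps\circ\cH$.

Conversely, a state $\mu$ determines its full orbit, and hence a sequence $\mathbf f(\mu)$. This orbit is the fixed point associated with $\nu$ if and only if
\[
\nu=\big((H_0^{\mathbf f(\mu)})^{-1}\big)_*\mu .
\]
So $\cH$ is bijective, and this formula gives its inverse. Each entry of $\mathbf f(\mu)$ depends continuously on $\mu$ in $C^0$. By Lemma \ref{lem:shadow}, so does $H_0^{\mathbf f(\mu)}$, and hence so does its inverse. Thus $\cH^{-1}$ is a continuous bijection of a compact metric space, and $\cH$ is a homeomorphism.

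If $\mu$ is invariant, then $\mathbf f(\mu)$ is a constant sequence. By uniqueness, $H_j^{\mathbf f(\mu)}$ does not depend on $j$. It conjugates $T$ to $T^\eps_\mu$ and sends $\nu$ to $\mu$.
\end{proof}

\appendix
\section{Test functions and foliations}\label{app:norm}
We check that the assumptions of \cite{BLS} imply ours. The norm $\|h\|_{0,q}$ of that paper is the supremum of $|\int h\vf|$ over $\vf\in C^q(M)$ having $C^q$ norm at most $1$ along the leaves of some foliation $W$ in a fixed class. The leaves are tangent to a closed cone field which meets $E^u$ only at $0$. In a chart they are parametrised by $y\mapsto\mathbb F(x,y)=(F(x,y),y)$, where $\mathbb F$ is a $C^r$ change of coordinates.

The fields $v_i=(\partial_{y_i}\mathbb F)\circ\mathbb F^{-1}$ form a $C^1$ frame of $E=TW$. The definition of the class \cite[Appendix A.2]{BLS} bounds $\partial_y^2F$ and a vector $H^F$ whose components are the Euclidean divergences of the $v_i$. Thus $Dv_i|_E$ and $\divv v_i$ are uniformly bounded. If $\pi$ has kernel $E$, then $1-\pi$ has range $E$, and
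\[
|\tr(\pi Dv_i)|=\big|\divv v_i-\tr\big(Dv_i\,(1-\pi)\big)\big|\le C\|\pi\| .
\]
The derivatives $\nabla$ and $D$ differ by a bounded term of order zero. In view of \eqref{eq:tensor}, all these fields $E$ are admissible if our constant $L$ is large.

It follows that $\|h\|_{0,q}\le C\|hm\|_*$ for $q\ge1$. By completion, $\cP$ is contained in the space $\mathcal B^{0,q}$ of \cite{BLS}, and the inequality holds for differences of elements of $\cP$. The assumptions of \cite{BLS} are $\Phi^0_\mu=\id$ and
\[
d_{C^r}(\Phi^\eps_\mu,\Phi^\eps_\nu)\le C|\eps|\,\|\mu-\nu\|_{0,r-1},\qquad d_{C^r}(\Phi^\eps_\mu,\Phi^{\eps'}_\mu)\le C|\eps-\eps'| .
\]
They therefore imply \eqref{H1} and \eqref{H2} with $s=r$.

\section{Some properties of sequences of maps close to $T$}\label{app:seq}
Both lemmas in this appendix are essentially known. We explain how to obtain them in the form used above.

\begin{lemma}\label{lem:memory}
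Let $T$ be $C^{2+\alpha}$, where either $\alpha\in(0,1)$, or $\alpha=0$ and $d=2$. Then \eqref{eq:memory} holds for all sequences in a small enough $C^{2+\alpha}$ ball around $T$.
\end{lemma}

\begin{proof}
Let $\alpha>0$ and $0<q<\alpha$. Let $\|\cdot\|$ and $|\cdot|_w$ be the norms of the spaces $\mathcal B^{1,q}$ and $\mathcal B^{0,1+q}$ of Gou\"ezel and Liverani \cite{GL}. We use the following results of that paper, in which $\vartheta<1$.
\begin{itemize}
\item $|h|_w\le\|h\|$, $\|g\|\le C\|g\|_{C^2}$ and $|h(\vf)|\le C\|h\|\|\vf\|_{C^1}$ (Sections 2 and 4).
\item $\|T^n_*h\|\le C\vartheta^n\|h\|$ if $h(1)=0$ (Theorem 2.3).
\item For all sequences in a $C^{2+\alpha}$ neighbourhood of $T$,
\[
|(F_{0,n})_*h|_w\le C|h|_w,\qquad\|(F_{0,n})_*h\|\le C\vartheta^n\|h\|+C|h|_w
\]
(Lemma 2.2 and Section 7; compare \cite[Section 3]{DFGV}).
\item $|f_*h-T_*h|_w\le C\|f-T\|_{C^{2+\alpha}}\|h\|$ (Lemma 7.1).
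\end{itemize}
We now argue in blocks, as in \cite{CR,DFGV,BLS}. Let the ball have radius $\eta$. Telescoping gives $|(F_{0,N})_*h-T^N_*h|_w\le CN\eta\|h\|$. So, if $h(1)=0$,
\[
\|(F_{0,2N})_*h\|\le C\vartheta^N\|h\|+C|(F_{0,N})_*h|_w\le C(\vartheta^N+N\eta)\|h\| .
\]
Choose $N$ and then $\eta$ so that the last factor is at most $1/2$, and iterate.

Let $\alpha=0$ and $d=2$. We use the main theorem of Stenlund \cite{St} with a single reference map. It gives a $C^2$ neighbourhood of $T$ and $\theta<1$ such that, for strictly positive $C^1$ probability densities $g_1,g_2$,
\[
|m((g_1-g_2)\,\vf\circ F_{0,n})|\le C(g_1,g_2)\,\theta^n\|\vf\|_{C^1}
\]
for all sequences in the neighbourhood. Every $g\in C^2$ with $m(g)=0$ is a multiple of such a difference. The uniform boundedness principle gives \eqref{eq:memory}.
\end{proof}

The second lemma is structural stability for sequences; compare \cite{CRV}.

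\begin{lemma}\label{lem:shadow}
There is a $C^1$ neighbourhood $\mathcal V$ of $T$ such that each sequence $\mathbf f=(f_j)_{j\in\ZZ}$ in $\mathcal V$ has unique homeomorphisms $H_j^{\mathbf f}$, uniformly close to the identity, with $f_{j+1}\circ H_j^{\mathbf f}=H_{j+1}^{\mathbf f}\circ T$. They satisfy
\begin{equation}\label{eq:Hlip}
\sup_j\|H_j^{\mathbf f}-H_j^{\mathbf f'}\|_{C^0}\le C\sup_j\|f_j-f_j'\|_{C^0}.
\end{equation}
The map $\mathbf f\mapsto H_0^{\mathbf f}$ is continuous from the product of the $C^0$ topologies to $C^0$.
\end{lemma}

\begin{proof}
Let $(x_j)$ be a sequence with $\sup_jd(Tx_j,x_{j+1})$ small. For $y_j=\exp_{x_j}v_j$, the orbit equation $y_{j+1}=f_{j+1}(y_j)$ takes the form
\[
v_{j+1}-B_jv_j=N_j(v_j).
\]
Here $B_j$ is a linear map close to $D_{x_j}T$ which respects the splitting $E^s\oplus E^u$. The map $N_j$ has a small Lipschitz constant on a ball of small fixed radius $3\delta$, and $|N_j(0)|=d(f_{j+1}x_j,x_{j+1})$.

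The left side defines an operator on bounded sequences with a uniformly bounded inverse: sum the stable components forward and the unstable components backward. By the contraction principle, exactly one $\mathbf f$-orbit stays within $3\delta$ of $(x_j)$. Its distance from $(x_j)$ is at most $C\sup_jd(f_{j+1}x_j,x_{j+1})$. Take $\mathcal V$ so small that this bound is at most $\delta$ whenever $(x_j)$ is an orbit of a sequence in $\mathcal V$.

Applying this to $x_j=T^jx$ defines $H_j^{\mathbf f}(T^jx)=y_j$. Exchanging the roles of $\mathbf f$ and $T$ gives the inverse map. Applying it to $\mathbf f'$-orbits and using uniqueness gives \eqref{eq:Hlip}. Finally, a pointwise limit of $\delta$-shadowing orbits is again a $\delta$-shadowing orbit. By uniqueness and compactness, $H_j^{\mathbf f}(x)$ is jointly continuous in $(\mathbf f,x)$.
\end{proof}

\end{document}
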